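\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\mathbf e}
\newcommand{\cc}{\mathbf c}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\title{Plateau Laws for Adhesive and Alt--Phillips Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
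\subjclass[2020]{Primary 35R35; Secondary 49Q20, 52C25}
\keywords{Free boundary problems, Alt--Phillips, multiple membranes, junctions}
\begin{document}
\begin{abstract}
We study junctions of $N$ ordered membranes whose gaps interact through an Alt--Phillips potential with exponent $\gamma$. For the adhesive model $\gamma=0$, and for small $\gamma>0$ with weights near one, we prove an analogue of Taylor's theorem on soap films, for every $N$ and in every dimension. Outside a closed set of codimension three, at most three distinct membranes meet, and the free boundaries are $C^{1,\alpha}$ hypersurfaces joined along $C^{1,\alpha}$ submanifolds of codimension two. This was known only for $\gamma=0$ and $N=3$, apart from the scalar case. For $\gamma=0$ we show that the projection onto the cone of ordered vectors is a calibrated minimizer, that its faces give all planar minimizing cones, and that it is the $C^{1,\alpha}$ local model for junctions of every order.
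\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Take a stack of wet elastic sheets and pull their edges apart. Adhesion keeps the sheets together near the middle, and they peel away from each other along curves. Where two of these curves cross, three different sheets meet at a point. With many sheets one can imagine far more complicated junctions, and one wants to know which of them occur in equilibrium. For soap films the answer is given by Plateau's laws, proved by Taylor \cite{Tay76}. In this paper we prove the corresponding laws for ordered membranes.

\subsection{The membranes model}
Let $N,d\ge2$ and $0\le\gamma<1$. We consider local minimizers of
\[
\J^{\gamma,G}(U,\Omega)=\int_\Omega\bigl(|\nabla U|^2+W^\gamma(U)+G(x,U)\bigr)dx,\qquad
W^\gamma(U)=\sum_{i=1}^{N-1}w_i(u_i-u_{i+1})^\gamma,
\]
among maps on $\Omega\subset\R^d$ with $u_1\ge\dots\ge u_N$. Here $w_i>0$, and $G$ is measurable in $x$, $K$-Lipschitz in $U$, and zero at $U=0$. This is the model of Ma \cite{Ma26}. For $\gamma=0$ we always take $w_i=1$ and $G=0$, and read the power in $W^0$ as the indicator of $\{u_i>u_{i+1}\}$. This is the adhesive model of De Silva and Savin \cite{DSS24}. The natural homogeneity is $\beta=2/(2-\gamma)$, and the free boundaries are $\Gamma_i=\Omega\cap\p\{u_i>u_{i+1}\}$.

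A \emph{contact block} at $x_0$ is a maximal set $I$ of indices whose membranes agree at $x_0$. We write $U^I$ for these membranes minus their mean. Its \emph{blowups} are the limits of $r^{-\beta}U^I(x_0+rx)$ as $r\downarrow0$. A \emph{minimizing cone} is a zero-mean, $\beta$-homogeneous global minimizer with $G=0$.

Let $H=\{z\in\R^N:\sum z_j=0\}$. Let $\e_i\in H$ be the orthogonal projection of the vector whose first $i$ entries are $1$ and whose other entries are $0$. Every $z\in H$ equals $\sum g_i(z)\e_i$, where $g_i(z)=z_i-z_{i+1}$ is the $i$th \emph{gap}. For a set $F$ of gaps, let $\C_F$ be the cone generated by the $\e_i$, $i\in F$. Let $\Pi_F$ and $P_F$ be the nearest point projections onto $\C_F$ and onto its span. We write $\C$ and $\Pi$ when $F$ contains all gaps; this $\Pi$ is the isotonic regression of statistics. A \emph{standard cone of order $|F|$} is a map
\[
\Pi_F\circ\iota,\qquad \iota:\R^d\to H\ \text{linear},\quad \iota\iota^T=P_F .
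\]
In order two this is the projection of a plane onto an acute sector. A \emph{triple junction cone} is a planar minimizing cone with the same pattern. That is, exactly two gaps are nontrivial, and four rays cut the plane into sectors where, in cyclic order, no gap, the first gap, both gaps, and the second gap are open. We call the two rays bounding the third sector \emph{inner}, and the other two \emph{outer}.

\subsection{Background and related work}
The case $N=2$ is the scalar problem of Alt--Caffarelli and Alt--Phillips \cite{AC81,AP86}. For $\gamma=0$ and all $N$, De Silva and Savin \cite{DSS24} proved Lipschitz regularity and showed that the free boundaries are analytic outside a set of codimension two. For $N=3$ they identified the planar junction cone by elimination, and proved the regularity of junctions in every dimension \cite[Theorems 1.5--1.8]{DSS24}. For $0<\gamma<1$, Ma \cite{Ma26} proved optimal regularity, constructed homogeneous blowups, studied one-dimensional cones, and obtained $C^{1,\alpha}$ regularity at flat single-gap points. The structure near a crossing of two free boundaries was left open. For $\gamma=1$ see Savin and Yu \cite{SY19,SY23}.

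Junctions of minimal surfaces are treated in \cite{Tay76,Sim93,CES22}, and triple junctions in segregation problems in \cite{OV24,DSSh26}. Our calibration is a relative of the paired calibrations of Lawlor and Morgan \cite{LM94}. The decay argument follows De Giorgi's scheme of Lipschitz and harmonic approximation. Bochner's formula on a partition, with cancelling interface terms, is used in the multi-bubble problem; see \cite{MX25}. Our classification of cones rests on a theorem of Izmestiev and Schlenker \cite{IS10} about convex polyhedra.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is $\gamma_0=\gamma_0(N,d)>0$ such that the following holds if $\gamma=0$, or if $0<\gamma\le\gamma_0$ and $|w_i-1|\le\gamma_0$. Every minimizer $U$ has a relatively closed singular set $\Sigma$, which is empty for $d=2$, discrete for $d=3$, and of Hausdorff dimension at most $d-3$. Near each $x_0\notin\Sigma$, every contact block $I$ at $x_0$ is of one of three types, for some $\alpha>0$.
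\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item All membranes of the block coincide.
\item Exactly one gap $k$ of the block is nontrivial, and $\Gamma_k$ is a $C^{1,\alpha}$ hypersurface.
\item Exactly two gaps $k,l$ of the block are nontrivial, and $\Gamma_k\cap\Gamma_l$ is a $C^{1,\alpha}$ submanifold of codimension two. Each of $\Gamma_k,\Gamma_l$ consists of two $C^{1,\alpha}$ hypersurfaces with this common boundary. The blowup of $U^I$ at $x_0$ is unique, and is the trivial extension of a triple junction cone.
\end{enumerate}
Type \textup{(c)} occurs for every pair $k<l$. For $N\ge4$ and $d\geq3$ the dimension bound is attained.
\end{theorem}

The proof has three parts.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Junctions of every order.} For $\gamma=0$ the standard cones are calibrated. Near a standard cone of any order, a minimizer equals $\Pi_F\circ X$ with $X\in C^{1,\alpha}$ (Lemma~\ref{lem:cal}, Theorem~\ref{thm:eps}).
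\item \emph{Planar cones.} For $\gamma=0$ and every $N$, all planar minimizing cones are standard (Theorem~\ref{thm:planar}). We attach a convex polytope to the cone and shift its vertex heights by a Brownian motion. Unless the polytope is a simplex, some shift lowers the energy.
\item \emph{Small exponents.} For small $\gamma>0$, nonzero planar minimizing cones are flat or triple junctions (Theorem~\ref{thm:small}). The latter are not explicit, but they also carry an exact calibration, which yields their regularity (Theorem~\ref{thm:junction}).
\end{enumerate}
The constant $\gamma_0$ comes from compactness. We do not treat larger exponents, and for $\gamma>0$ we do not prove that the triple junction cone for a given pair of gaps is unique.

\section{Preliminaries}

\subsection{Known results}
We use the following facts.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item Minimizers are Lipschitz for $\gamma=0$ and $C^{1,\beta-1}$ for $\gamma>0$, with norm on $B_{1/2}$ at most $C(1+\|U\|_{L^2(B_1)})$. Locally uniform limits of minimizers with $K\to0$ are minimizers, and the energies converge. See \cite[Theorem 1.1, Section 2]{DSS24} and \cite[Theorem 3.1, Proposition 5.1]{Ma26}.
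\item A group of membranes strictly separated from the others at a point is, after subtracting its mean, a minimizer near that point; see \cite[Lemmas 2.3, 2.5]{DSS24} and \cite[Lemma 2.9, Proposition 2.11]{Ma26}. For $\gamma=0$ this holds wherever the separation persists, and the mean is harmonic. For $\gamma>0$, exterior gaps of size $\kappa$ add at most $C\gamma\kappa^{\gamma-1}$ to $K$, as one sees by using the truncation $\max\{t,\kappa/4\}^\gamma$ in the cited proof. Rescaling by $r$ multiplies $K$ by $r^{2-\beta}$.
\item Blowups of a contact block exist and are minimizing cones. A zero-mean minimizer that is small enough in $B_1$ vanishes in $B_{1/2}$. See \cite[Theorem 1.2]{DSS24} and \cite[Proposition 4.1, Theorem 5.4]{Ma26}. A map that is invariant in some directions minimizes if and only if its cross-section does.
\item For $\gamma=0$ and $d=1$, all minimizing cones are standard \cite[Proposition 1.3]{DSS24}.
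\item Let $\gamma>0$, let $q\ge0$ minimize $\int|\nabla q|^2+q^\gamma+G$ in $B_2$, and put $w=\beta q^{1/\beta}$. Given $\tau>0$, suppose that $K$ and $\|w-(x\cdot\nu)_+\|_{L^\infty}$ are small enough. Then in a fixed smaller ball the free boundary is a $C^{1,\alpha}$ graph with a uniform bound, its blowups are flat, and $|\nabla w-\nu|\le\tau$ in $\{w>0\}$. This is \cite[Lemmas A.2--A.5 and the proof of Theorem A.6]{Ma26}. The gradient bound follows from the flatness at all scales obtained there and from interior estimates.
\end{enumerate}

\subsection{Projections onto simplicial cones}\label{sec:proj}
Fix a basis $f_1,\dots,f_n$ of $\R^n$ and an inner product $\langle\cdot,\cdot\rangle$, not necessarily the Euclidean one. Let $a_i$ be the dual basis, and put $g_i=\langle a_i,\cdot\rangle$ and $\ell_i=\langle f_i,\cdot\rangle$. Let $\K$ be the cone generated by the $f_i$, and let $P_F$ be the orthogonal projection onto the span of the $f_i$, $i\in F$. For $u\in\K$ we write $P_u=P_{\{i:g_i(u)>0\}}$. The nearest point projection $\Pi$ onto $\K$ is characterized by
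\begin{equation}\label{eq:proj}
u=\Pi z\iff u\in\K\ \text{ and }\ \ell_i(u)\ge\ell_i(z)\text{ for all $i$, with equality if }g_i(u)>0 .
\end{equation}
It equals $P_F$ on the open cone $\mathcal R_F$ generated by the $f_i$, $i\in F$, and the $-a_i$, $i\notin F$. These cones tile $\R^n$. Put $O_i=\{g_i\circ\Pi>0\}$. When $d\ge n$ we regard $\R^n\subset\R^d$, and extend all these maps to be independent of the last $d-n$ variables.

The main example is $\K=\C\subset H$ with $f_i=\e_i$. Here $\ell_i(z)=z_1+\dots+z_i$ and
\begin{equation}\label{eq:gram}
\e_i\cdot\e_j=\min\{i,j\}-ij/N .
\end{equation}
Moreover $z\in O_i$ if and only if every average of consecutive entries ending at $i$ exceeds every such average starting at $i+1$. So $O_i$ is convex.

\begin{lemma}\label{lem:cal}
Let $\iota\iota^T=P_F$. Every $H^1$ map $U$ with values in $\C$ satisfies a.e.
\begin{equation}\label{eq:cal}
e_\iota(U):=|\nabla U|^2+W^0(U)-2\nabla U:\iota=|\nabla U-P_U\iota|^2+\tr\bigl(P_U(1-P_F)\bigr).
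\end{equation}
In particular, standard cones minimize $\J^0$.
\end{lemma}
\begin{proof}
The gradient of a gap vanishes a.e.\ on its zero set, so $\nabla U=P_U\nabla U$. Also $W^0(U)=\tr P_U$ and $|P_U\iota|^2=\tr(P_UP_F)$. This gives \eqref{eq:cal}. The right side is nonnegative and vanishes for $\Pi_F\circ\iota$, while $\nabla U:\iota$ is a divergence. Finally, subtracting the mean from a competitor does not increase its energy.
\end{proof}

\section{Decay of the excess}

In this section, $\K$ is as in Section~\ref{sec:proj} and $d\ge n$. We prove one decay estimate which serves both for $\gamma=0$ and for $\gamma>0$.

\subsection{Lipschitz approximation}
For an $L$-Lipschitz map $u$ with values in $\K$, put
\[
\Omega_i=\{g_i(u)>0\},\qquad \phi_i=\ell_i(u)-\ell_i(x),\qquad T(u)=\sum_i|\nabla\phi_i|\mathbf 1_{\Omega_i}.
\]
Since $\nabla u=P_u\nabla u$ a.e., $T(u)$ is comparable to $|\nabla u-P_u|$.

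\begin{lemma}\label{lem:onesided}
There are $R\ge2$ and $\delta_0>0$, depending on $\K$ and $d$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Let $T(u)=0$ in $B_R$. If $x_0\in B_2$ and $\phi_i\ge\phi_i(x_0)-\delta_0|x-x_0|$ near $x_0$, then $x_0$ minimizes $\phi_i$ over $B_2$. This applies to every $x_0\in\Omega_i\cap B_2$. Hence $u=\Pi(x+\cc)$ in $B_2$, where $\ell_i(\cc)=\inf_{B_2}\phi_i$.
\item Given $L$ and $0<\delta\le\delta_0$, there is $\tau>0$ such that if $x_0\in\Omega_i$ and
\begin{equation}\label{eq:good}
\fint_{B_r(x_0)}T(u)\le\tau\qquad\text{for all }r\le R,
\end{equation}
then $\phi_i\ge\phi_i(x_0)-\delta|x-x_0|$ in $B_2(x_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\nabla u=P_u$. So $\p_{f_i}g_i(u)=1$ and $\nabla\phi_i=0$ a.e.\ in $\Omega_i$, while $\p_{f_i}\phi_i=-\langle f_i,(1-P_u)f_i\rangle<0$ a.e.\ outside $\Omega_i$. As $P_u$ takes finitely many values, $g_i(u)$ is nondecreasing in all directions of a fixed open convex cone $\Xi\ni f_i$. Likewise $\p_{f_i}\phi_i\le-2\delta_0|f_i|$ outside $\Omega_i$ for a fixed $\delta_0$. The assumption on $x_0$ then forces $x_0\in\overline{\Omega_i}$. Thus $x_0+\Xi$ lies in $\Omega_i$, and $\phi_i=\phi_i(x_0)$ there. For $x\in B_2$ and $R$ large, the ray $x+tf_i$ enters $x_0+\Xi$ inside $B_R$, and $\phi_i$ does not increase along it. So $\phi_i(x)\ge\phi_i(x_0)$. The last claim follows from \eqref{eq:proj}.

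(b) Let $m(r)=\phi_i(x_0)-\inf_{B_r(x_0)}\phi_i$. For small $r$ the ball lies in $\Omega_i$, so $m(r)\le C\tau^{1/(d+1)}r\le\delta r/2$. If the claim fails, there is a first radius $r<2$ with $m(r)=\delta r$. Rescale this radius to $2$. By subtracting constant multiples of the $f_l$ whose coefficients are very large, we make $u$ bounded without changing the sets $\Omega_l$ or the gradients $\nabla\phi_l$. Letting $\tau\to0$ we obtain a uniform limit with $T=0$ in $B_R$, $m(r)\le\delta r$ for $r\le2$, and $m(2)=2\delta$. This contradicts (a).
\end{proof}

Fix a small $\delta$. We call $x_0\in B_1$ \emph{good} if \eqref{eq:good} holds, and denote by $E$ the set of good points. Define on $\R^d$
\[
\psi_i(x)=\max\Bigl\{\inf_{B_1}\phi_i,\ \sup_{x_0\in E\cap\Omega_i}\bigl(\phi_i(x_0)-\delta|x-x_0|\bigr)\Bigr\},\qquad X(x)=x+\sum_i\psi_i(x)a_i .
\]

\begin{lemma}\label{lem:approx}
The map $X$ is bi-Lipschitz with $|\nabla X-\Id|\le C\delta$. We have $u=\Pi(X)$ on $E$ and $|\Pi(X)|\le C|u|$ in $B_1$. If $u_j\to u$ uniformly in $B_{R+1}$ and $T(u)=0$, then $X_j\to x+\cc$ uniformly, where $\ell_i(\cc)=\inf_{B_1}\phi_i$.
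\end{lemma}
\begin{proof}
Each $\psi_i$ is $\delta$-Lipschitz. By Lemma~\ref{lem:onesided}(b), $\ell_i(X)\le\ell_i(u)$ in $B_1$, with equality on $E\cap\Omega_i$. So \eqref{eq:proj} gives $u=\Pi(X)$ on $E$, and $\langle\Pi X,\Pi X\rangle=\sum g_i(\Pi X)\ell_i(X)\le\langle\Pi X,u\rangle$ in $B_1$. A limit of points of $E_j\cap\Omega_i(u_j)$ minimizes $\phi_i$ by Lemma~\ref{lem:onesided}(a), which proves the last claim.
\end{proof}

\subsection{Calibrated models}\label{sec:models}
Let $s=2\beta-2$ and assume $0\le s<1$. A \emph{model} consists of a cone $\K\subset\R^n$ whose generators are indexed by a set $F$ of gaps, a $\beta$-homogeneous map $V:\R^n\to\C_F$, and a matrix function $A$ on $\C_F$. We use $V=\Pi$ with $A(u)=P_u$ in Section~\ref{sec:adhesive}, and $C^1$ cones in Section~\ref{sec:junction}. In both cases $V=V\circ\Pi$, the restriction $V:\K\to\C_F$ is a homeomorphism respecting the faces, the $O_i$ are convex, and
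\[
\nabla V=A(V)\ \text{ a.e.},\qquad |A(u)|^2=W^\gamma(u).
\]
For $U$ with values in $\C_F$ we put $\wh U=V^{-1}(U)\in\K$, so that $\nabla U=A(U)\nabla\wh U$ when $\wh U$ is Lipschitz. A \emph{co-isometry} is a linear map $\iota:\R^d\to\R^n$ with $\iota\iota^T=\Id$. The excess and the linearized energy are
\[
e_\iota(U)=|\nabla U-A(U)\iota|^2,\qquad \Q(\chi,D)=\int_D|\nabla V\,\nabla\chi|^2\quad(\chi:\R^d\to\R^n).
\]
We write $e(U)$ when $\iota$ is the coordinate projection. A model must satisfy four conditions.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=*]
\item $\nabla U:A(U)\iota=\Div(\iota^T\Psi(U))$ for a $C^1$ map $\Psi$. Hence $e_\iota(U)$ differs from $|\nabla U|^2+W^\gamma(U)$ by a divergence.
\item $|A(V(z))\xi|^2\simeq\sum_i\varrho_i(z)\ell_i(\xi)^2$, where $\varrho_i=\dist(\cdot,\p O_i)^s\mathbf 1_{O_i}$.
\item Given $L$, there is $R_0>R+1$ such that for every $\tau$ there is $C_\tau$ with the following property. If $U$ is a $\C_F$-valued minimizer in $B_{R_0}$, $\wh U$ is $L$-Lipschitz, $|\wh U(0)|\le1$ and $K\le1/C_\tau$, then the good set $E$ of $\wh U$ satisfies
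$\int_{B_1\setminus E}|\wh U|^s\le C_\tau\int_{B_{R_0}}e(U)$. For $s=0$ the first integrand is $1$.
\item There is $\alpha_0>0$ such that, whenever $V(\cc)=0$ and $\chi$ minimizes $\Q$ in $B_{1/4}(\cc)$, some antisymmetric $d\times d$ matrix $S$ satisfies
\[
|S|^2+r^{-d-s-2\alpha_0}\,\Q(\chi-Sx,B_r(\cc))\le C_{\cc}\,\Q(\chi,B_{1/4}(\cc)),\qquad 0<r<1/4 .
\]
\end{enumerate}
By (M2), $\Q$ depends only on the functions $\ell_i(\chi)|_{O_i}$, and we identify $\chi$ with this collection in the spaces $H^1(O_i,\varrho_i)$. Since $s<1$ and $O_i$ is convex, the Poincar\'e and Rellich theorems hold on the intersection of $O_i$ with a ball, and Lipschitz functions are dense. The next lemma is our tool for checking (M4).

\begin{lemma}\label{lem:sep}
Suppose the coefficients of $\Q$ are homogeneous of degree $s$ and independent of $y$, where $x=(x',y)$. Then every minimizer in $B_1$ is a sum of homogeneous minimizers, of degrees $0\le\kappa_1\le\kappa_2\le\dots\to\infty$, which are $\Q$-orthogonal on each $B_r$. Those of degree $0$ are constant. Those of degree $\kappa\in(0,1]$ have the form $\chi_0(x')+By$, where $\chi_0$ is a minimizer in the variables $x'$, and $B=0$ if $\kappa<1$.
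\end{lemma}
\begin{proof}
On the unit sphere, the tangential part of $\Q$ has discrete spectrum with respect to $\int|\nabla V\chi|^2$. Expand $\chi$ in eigenfunctions on each sphere. The radial coefficients decouple, and equal multiples of $r^\kappa$, where $\kappa\ge0$ and $\kappa(\kappa+d-2+s)$ is the eigenvalue. By difference quotients, $\p_y\chi$ is again a local minimizer of finite energy. If $\chi$ has degree $\kappa$, then $\p_y\chi$ has degree $\kappa-1$. So it vanishes for $\kappa<1$ and is constant for $\kappa=1$.
\end{proof}

\subsection{The decay estimate}

\begin{proposition}\label{prop:decay}
Fix a model, $L>0$ and $0<\alpha<\min\{\alpha_0,1-\beta/2\}$. There are $\ep_0,C>0$ with the following property. Let $U$ be a $\C_F$-valued minimizer in $B_1$ such that $\wh U$ is $L$-Lipschitz, $\int_{B_1}e_\iota(U)\le\ep^2\le\ep_0^2$ and $K\le\ep^2$. Then there is a co-isometry $\iota'$ with $|\iota'-\iota|\le C\ep$ and
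\[
r^{-d-s}\int_{B_r}e_{\iota'}(U)\le C\ep^2r^{2\alpha}\qquad\text{for }\min\{1,|\wh U(0)|\}\le r\le1 .
\]
\end{proposition}
\begin{proof}
Put $\mathcal E_\iota(r)=r^{-d-s}\int_{B_r}e_\iota(U)$, which is scale invariant. It suffices to find $\ep_1>0$ for which the following step holds. If $U$ is as above in $B_{R_0}$, with $|\wh U(0)|\le\ep_1$, $\mathcal E_\iota(R_0)\le\ep^2\le\ep_1^2$ and $K\le\ep^2$, then
\begin{equation}\label{eq:step}
\mathcal E_{\iota'}(\theta R_0)\le\theta^{2\alpha}\ep^2\qquad\text{for some }\theta\in[\ep_1,\tfrac12]\text{ and }|\iota'-\iota|\le\ep/\ep_1 .
\end{equation}
Indeed, one iterates \eqref{eq:step} as long as the rescaled $|\wh U(0)|$ is at most $\ep_1$. The bound on $K$ persists since $2\alpha<2-\beta$, and the changes of $\iota$ are geometrically summable.

Suppose the step fails for $U_j,\ep_j$ as $\ep_1\to0$. We may take $\iota$ to be the coordinate projection.

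\emph{Step 1. Approximation.} Along a subsequence $\wh U_j\to u$ uniformly, and $T(u)=0$ by (M2). Define $\cc$ as in Lemma~\ref{lem:approx}; then $V(\cc)=0$. Fix a small $\delta$, to be chosen depending on $\cc$. Below, $C$ does not depend on $\delta$. Let $E_j,X_j$ be given by Lemma~\ref{lem:approx}, and write $Z_j=X_j^{-1}=\mathrm{id}-\chi_j$. Then $\chi_j$ is $C\delta$-Lipschitz, $\chi_j\to\cc$ uniformly, and $U_j=V(X_j)$ on $E_j$.

For any $C\delta$-Lipschitz $\chi$, the maps $Z=\mathrm{id}-\chi$ and $U^\chi=V\circ Z^{-1}$ satisfy
\begin{equation}\label{eq:change}
\bigl((\nabla U^\chi-A(U^\chi)\iota)\circ Z\bigr)\nabla Z=\nabla V\nabla\chi,\qquad
\int_{Z(D)}e(U^\chi)=(1+O(\delta))\,\Q(\chi,D).
\end{equation}
Since $|\Pi X_j|\le C|\wh U_j|$, we have $e(V\circ X_j)\le C|\wh U_j|^s$ in $B_1$. By (M3) the measures
\[
\mu_j=\ep_j^{-2}\bigl(e(U_j)+|\wh U_j|^s\mathbf 1_{B_1\setminus E_j}\bigr)dx
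\]
are bounded on $B_1$, and we may assume $\mu_j\rightharpoonup\mu$. By \eqref{eq:change}, $\Q(\chi_j,B_{3/4}(\cc))\le C_\delta\ep_j^2$. Hence, for suitable constants $m_j\to\cc$, a subsequence of $(\chi_j-m_j)/\ep_j$ converges to some $\chi$ on $B_{3/4}(\cc)$, weakly in the spaces $H^1(O_i,\varrho_i)$ and strongly in $L^2(O_i,\varrho_i)$.

The fields $\mathcal V_j=\ep_j^{-1}(\nabla U_j-A(U_j)\iota)\circ Z_j$ have $L^2$ norm at most $C$. Let $\mathcal V$ be a weak limit. On $X_j(E_j)$ we have $\mathcal V_j\nabla Z_j=\ep_j^{-1}\nabla V\nabla\chi_j$. By (M3), these sets fill $B_{3/4}(\cc)\cap\{V\ne0\}$ in measure. Therefore
\begin{equation}\label{eq:weak}
\|\mathcal V-\nabla V\nabla\chi\|_{L^2(B_{3/4}(\cc)\cap\{V\ne0\})}\le C\delta,\qquad \Q(\chi,B_{3/4}(\cc))\le C .
\end{equation}

\emph{Step 2. Comparison.} Choose $r\in(\frac14,\frac12)$ with $\mu(\p B_r)=0$. Let $\tilde\chi$ minimize $\Q$ in $B_r(\cc)$ and equal $\chi$ outside. We claim that
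\begin{equation}\label{eq:upper}
\limsup_j\int_{B_r(\cc)}|\mathcal V_j|^2\le\Q(\tilde\chi,B_r(\cc))+C\delta .
\end{equation}
Take a Lipschitz approximation $\bar\chi$ of $\tilde\chi$ and a small $\sigma>0$. Let $\zeta$ be a cutoff between $B_r(\cc)$ and $B_{r+\sigma}(\cc)$, and $\zeta'$ a cutoff between $B_{r+2\sigma}$ and $B_{r+3\sigma}$. Put
\[
\chi_j'=\zeta(m_j+\ep_j\bar\chi)+(1-\zeta)\chi_j,\qquad U_j'=\zeta'U^{\chi_j'}+(1-\zeta')U_j .
\]
For large $j$, $\chi'_j$ is $C\delta$-Lipschitz and $U_j'$ is a competitor. On $Z_j(B_{r+\sigma}(\cc))\subset B_{r+2\sigma}$ its excess is given by \eqref{eq:change}. Outside this set $U^{\chi_j'}=V(X_j)$. So there $U_j'=U_j$ on $E_j$, while $e(U_j')\le C|\wh U_j|^s$ off $E_j$, because $|U_j-V(X_j)|=o(1)|\wh U_j|^{s/2}$. The term $G$ contributes at most $K\|U_j'-U_j\|_{L^1}=o(\ep_j^2)$. With $D_\sigma=B_{r+\sigma}(\cc)\setminus B_r(\cc)$, minimality and (M1) give
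\begin{align*}
\limsup_j\ep_j^{-2}\int_{B_r}e(U_j)\le{}&(1+C\delta)\Q(\bar\chi,B_r(\cc))+C\Q(\bar\chi,D_\sigma)\\
&+\frac C{\sigma^2}\int_{D_\sigma}|\nabla V(\bar\chi-\chi)|^2+C\mu\bigl(\overline B_{r+3\sigma}\setminus B_{r-\sigma}\bigr).
\end{align*}
Let $\bar\chi\to\tilde\chi$ and then $\sigma\to0$. Since $Z_j\to x-\cc$ and $\mu(\p B_r)=0$, we obtain \eqref{eq:upper}.

\emph{Step 3. Rotation.} By minimality of $\tilde\chi$, we have $\int_{B_r(\cc)}\nabla V\nabla\chi:\nabla V\nabla\tilde\chi=\Q(\tilde\chi,B_r(\cc))$. With \eqref{eq:weak} and \eqref{eq:upper} this gives
\[
\limsup_j\int_{B_r(\cc)}|\mathcal V_j-\nabla V\nabla\tilde\chi|^2\le C\delta .
\]
Let $S$ be given by (M4) for $\tilde\chi$, and put $\iota_j'=\iota\exp(\ep_jS)$. Note that $A(U_j)\iota\circ Z_j-\nabla V\to0$ in $L^2$, by (M3). So for small $\theta$,
\[
\limsup_j\ep_j^{-2}\mathcal E_{\iota_j'}(\theta R_0)\le C\delta\theta^{-d-s}+C'_{\cc}\theta^{2\alpha_0}.
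\]
Choose $\theta$ depending on $\cc$, and then $\delta$, so that the right side is less than $\theta^{2\alpha}$. Then \eqref{eq:step} holds for large $j$, a contradiction.
\end{proof}

\section{Adhesive junctions of every order}\label{sec:adhesive}

In this section, $\gamma=0$ and $e_\iota$ is the excess \eqref{eq:cal}.

\begin{theorem}\label{thm:eps}
Given $N,d,L$, there are $\ep_0,\alpha,c,C>0$ with the following property. Let $U$ be an $L$-Lipschitz zero-mean minimizer in $B_1$, let $\iota\iota^T=P_F$, and assume $\int_{B_1}e_\iota(U)\le\ep^2\le\ep_0^2$. Then
\[
U=\Pi_F\circ X\quad\text{in }B_c,\qquad \|\nabla X-\iota\|_{C^{0,\alpha}(B_c)}\le C\ep .
\]
At every point of $B_c$, the blowups of the contact blocks are standard cones.
\end{theorem}

By (P1) the hypothesis holds, in a smaller ball, for every minimizer uniformly close to a standard cone. It also holds for a rescaling of any contact block that has a standard blowup. Since $X$ is $C^1$, that blowup is then unique.

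\subsection{The linearized problem}

\begin{lemma}\label{lem:linear}
The map $V=\Pi$, with $\K=\C$ and $A(u)=P_u$, is a model.
\end{lemma}
\begin{proof}
Conditions (M1) and (M2) are immediate, with $\Psi(u)=u$. Condition (M3) is the weak type estimate for the maximal function of $e(U)$, since $T(U)^2\le Ce(U)$. We prove (M4).

\emph{Step 1. Tangent problems.} The cones $\mathcal R_F$ touching a point $x_0$ are those with $F_0\subset F\subset F_0\cup J$, for some disjoint sets $F_0,J$. Near $x_0$ we have $\nabla\Pi=P_{F_0}+\nabla\Pi'(\cdot-x_0)$, where $\Pi'$ is the projection onto the cone generated by $f_j=(1-P_{F_0})\e_j$, $j\in J$. Hence $P_{F_0}\chi$ is harmonic, and the rest of $\chi$ minimizes the energy associated with $\Pi'$. We call this a tangent problem of order $k=|J|$. Its points have order less than $k$ away from its spine, the subspace $\{f_j\}^\perp$.

By \eqref{eq:gram}, $f_i\cdot f_j$ is the covariance of a Brownian bridge pinned on $F_0$. So $f_i\cdot f_j\ge0$, with strict inequality if $F_0=\emptyset$.

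Consider the interface between $\mathcal R_F$ and $\mathcal R_{F\cup\{j\}}$. Its unit normal $\xi$ satisfies $P_{F\cup\{j\}}=P_F+\xi\otimes\xi$. Thus $P_F\chi$ is harmonic across it, while $\xi\cdot\chi$ is harmonic on one side with zero Neumann data, and extends by even reflection.

We prove by induction on $k$ that the nonzero degrees in Lemma~\ref{lem:sep} are at least $1$, and that
\begin{equation}\label{eq:sup}
\sup_{B_{1/2}}|\nabla\Pi'\,\nabla\chi|^2\le C\Q(\chi,B_1).
\end{equation}
The first claim implies the second. Indeed, it makes $r^{-d}\Q(\chi,B_r(x))$ nondecreasing in $r$ for $x$ on the spine. So if $x$ has distance $\rho$ from the spine, then $\rho^{-d}\Q(\chi,B_{\rho/2}(x))\le C\Q(\chi,B_1)$. After a dilation by $1/\rho$, the induction hypothesis applies around $x$ in balls taken from a fixed finite family.

By Lemma~\ref{lem:sep}, we may prove the first claim in $\R^k$. For $k=1$ the only minimizers are constant. Let $\chi$ have degree $\kappa>0$, and put $\Phi=P_F\chi$ on $\mathcal R_F$.

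\emph{Step 2. Order two.} Let the sector be $\{|\theta|<\sigma\}$, so that $\sigma\le\pi/4$, and suppose $\kappa<1$. By symmetry we may assume that on the corresponding arc $\Phi=(a\cos\kappa\theta,b\sin\kappa\theta)$ or $\Phi=(a\sin\kappa\theta,b\cos\kappa\theta)$. Put $v=(\cos\sigma,\sin\sigma)$. The component $v\cdot\Phi$ continues across $\theta=\sigma$ to an arc of length $\pi/2$ with a Neumann condition at its end. The other component has a Neumann condition at $\theta=\sigma$. So, after normalizing, $\Phi'(\sigma)=\kappa v$ and $v\cdot\Phi(\sigma)=\cot(\kappa\pi/2)$. This gives one of
\[
\cot\frac{\kappa\pi}2=\sin^2\sigma\tan\kappa\sigma-\cos^2\sigma\cot\kappa\sigma,\qquad
\cot\frac{\kappa\pi}2=\cos^2\sigma\tan\kappa\sigma-\sin^2\sigma\cot\kappa\sigma .
\]
The left side is positive. Both right sides are negative, since $\tan\kappa\sigma<\tan\sigma\le1$. Hence $\kappa\ge1$. If $\kappa=1$, then $\Phi$ is linear on each sector.

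\emph{Step 3. Higher order.} Let $m=k-1\ge2$, and work on $\mathbb S^m$. In each region $\Delta\Phi=-\lambda\Phi$ with $\lambda=\kappa(\kappa+m-1)$, and
\[
\tfrac12\Delta|\nabla\Phi|^2=|\nabla^2\Phi|^2+(m-1-\lambda)|\nabla\Phi|^2 .
\]
Multiply by $\zeta^2$, where $\zeta$ vanishes near the strata of codimension two, and integrate over all regions. The interface terms cancel, since near an interface $|\nabla\Phi|^2$ is a smooth function plus the restriction to one side of a smooth even function. The remaining error is at most $C\int\zeta|\nabla\zeta||\nabla\Phi||\nabla^2\Phi|$. Now $\nabla\Phi$ is bounded, by \eqref{eq:sup} in lower order, and we can let $\zeta\to1$ with $\int|\nabla\zeta|^2\to0$. Absorbing the error, we get
\[
(\lambda-m+1)\int|\nabla\Phi|^2=\int|\nabla^2\Phi|^2\ge\frac{\lambda^2}m\int|\Phi|^2=\frac\lambda m\int|\nabla\Phi|^2 .
\]
Thus $\lambda\ge m$, that is, $\kappa\ge1$. In case of equality $\nabla^2\Phi$ is a multiple of the metric, so $\Phi$ is linear on each $\mathcal R_F$. This closes the induction.

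\emph{Step 4. Degree one.} If $\Pi(\cc)=0$, the tangent problem at $\cc$ has $F_0=\emptyset$. Let $\chi$ have degree one in $\R^k$. Each $\ell_j(\chi)$ is harmonic in $O_j$ and piecewise linear, hence linear. So $\chi=Sx$ for a matrix $S$. The Neumann conditions say that $\xi\cdot S\xi=0$ for every interface normal $\xi$. In the plane of $f_i$ and $f_j$, these normals include $f_i$, $f_j$ and a vector orthogonal to $f_i$. These span three distinct lines, because $f_i\cdot f_j>0$. So $S$ is antisymmetric.

Together with Lemma~\ref{lem:sep}, this shows that minimizers of degree one in $\R^d$ are infinitesimal rotations. As there are finitely many tangent problems, all higher degrees are at least $1+\alpha_0$ for some $\alpha_0>0$. This proves (M4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}
\emph{Step 1. Extra variables.} Extend $U$ trivially to $(x,y)\in\R^d\times H$, and replace $\iota$ by the co-isometry $\iota x+(1-P_F)y$ onto $H$. By \eqref{eq:cal} the excess is unchanged, and is now that of the model $\Pi$. In Steps 2 and 3 we work in these variables.

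\emph{Step 2. Decay at all scales.} We claim that there is a linear map $\Lambda$ with
\begin{equation}\label{eq:campanato}
|\Lambda-\iota|\le C\ep,\qquad \fint_{B_r}|\nabla U-P_U\Lambda|^2\le C\ep^2r^{2\alpha}\quad(0<r\le1).
\end{equation}
Moreover, for each contact block $I$ at $0$, the component $\Lambda^I$ of $\Lambda$ in the space of zero-mean vectors supported in $I$ is a co-isometry.

We use induction on $N$. Let $\iota'$ be given by Proposition~\ref{prop:decay}. If $U(0)=0$, take $\Lambda=\iota'$. Otherwise put $r_0=\min\{1,|U(0)|\}$. Some gap $i$ is open throughout $B_{cr_0}$. There, by (P2), $U$ splits orthogonally into a harmonic multiple of $\e_i$ and two zero-mean minimizers with fewer membranes. The projection $P_U$ and the co-isometry $\iota'$ split in the same way. So each of the three parts has mean excess at most $C\ep^2r_0^{2\alpha}$. Harmonic estimates and the induction hypothesis give the three components of $\Lambda$, with $|\Lambda-\iota'|\le C\ep r_0^\alpha$. This proves the claim. It applies equally at every point of $B_{1/2}$.

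\emph{Step 3. The map $X$.} Rotate so that $\iota$ is the coordinate projection, and fix a small $\delta$. After a fixed dilation, \eqref{eq:campanato} shows that all points of $B_1$ are good. Lemma~\ref{lem:approx} gives $U=\Pi(X^0)$ in $B_1$, where $X^0=x+\sum\psi_ia_i$. So in $B_1$, $\Omega_i$ is the bi-Lipschitz preimage of the convex cone $O_i$. In particular $\Omega_i$ has uniformly positive density at the points of its closure. Also, any two points of $\overline{\Omega_i}\cap\overline B_{1/4}$ are joined in $\overline{\Omega_i}\cap B_{1/2}$ by a path of length comparable to their distance.

On $\Omega_i$ we have $\nabla\phi_i=(\nabla U-P_U\iota)^T\e_i$. Therefore \eqref{eq:campanato} shows that $\nabla\phi_i$ extends to $\overline{\Omega_i}\cap B_{1/2}$ with $C^{0,\alpha}$ norm at most $C\ep$. Whitney's theorem gives $\tilde\psi_i$ with $\tilde\psi_i=\phi_i$ on $\overline{\Omega_i}\cap\overline B_{1/4}$ and $\|\nabla\tilde\psi_i\|_{C^{0,\alpha}}\le C\ep$. If $\overline{\Omega_i}$ misses $B_{1/16}$, we take instead $\tilde\psi_i=\inf_{B_1}\phi_i$.

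We check that $\tilde\psi_i\le\phi_i$ in $B_{1/16}$. This is clear in the second case. In the first, moving in the direction $\e_i$ as in Lemma~\ref{lem:onesided} shows that $\ell_i(\Pi z)-\ell_i(z)\ge c\dist(z,O_i)$. Hence
\[
\phi_i-\psi_i\ge c\dist(\cdot,\Omega_i),\qquad |\tilde\psi_i-\psi_i|\le(\delta+C\ep)\dist(\cdot,\Omega_i)\qquad\text{in }B_{1/16},
\]
which gives the inequality. By \eqref{eq:proj}, $U=\Pi(X)$ in $B_{1/16}$ with $X=x+\sum\tilde\psi_ia_i$.

\emph{Step 4. Conclusion.} If $i\notin F$, then $e_\iota(U)\ge c$ on the open set $\Omega_i$ by \eqref{eq:cal}. By \eqref{eq:campanato}, the averages of $e_\iota(U)$ over small balls are at most $C\ep^2$. So $\Omega_i$ is empty. Thus $U$ takes values in $\C_F$, and $U=\Pi_F(X)$. We restrict this identity to $y=0$.

Finally, let $U_0$ be a blowup of a contact block $I$, and let $F'$ be its set of nontrivial gaps. By \eqref{eq:campanato}, $T(U_0)=0$ in coordinates adapted to $\Lambda^I$. Lemma~\ref{lem:onesided}(a) and homogeneity give $U_0=\Pi_{F'}\circ\Lambda^I$. For $i\in F'$, the vector $(\Lambda^I)^T\e_i$ is a value of $\nabla\ell_i(U_0)$, so it has no $y$-component. Hence $U_0$ is standard in the original variables. \qed

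\section{Planar adhesive cones}

In this section, $\gamma=0$ and $d=2$.

\begin{theorem}\label{thm:planar}
For every $N$, all minimizing cones in the plane are standard.
\end{theorem}

\subsection{An inequality for convex polytopes}
Let $\PP\subset\R^3$ be a convex polytope with triangular faces. A \emph{diagonal} is a segment joining two nonadjacent vertices. Given heights $h=(h_p)$ at the vertices and a diagonal $e=pq$, let
\[
e^*(h)=\Bigl\{X\in\R^3:\ p\cdot X+h_p=q\cdot X+h_q=\max_{p'}(p'\cdot X+h_{p'})\Bigr\}.
\]
The midpoint of $e$ is interior to $\PP$, so $e^*(h)\subset B_{C|h|}$.

For generic $h$, the upper faces of the convex hull of the points $(p,h_p)$ project to a triangulation $\T$ of $\PP$ with the same vertices. Such triangulations are called \emph{regular}. The set $e^*(h)$ is a polygon exactly when $e$ is an edge of $\T$. The heights inducing $\T$ form an open polyhedral cone, on which $\area e^*$ agrees with a quadratic form $A_e^\T$.

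For an interior edge $e$ of $\T$, let $\theta_e$ be the sum of the dihedral angles at $e$, regarded as a function of all edge lengths. We use two known theorems, both stated in \cite[Section 1]{IS10}.
\begin{itemize}[leftmargin=*]
\item (Dehn) The edge framework of $\PP$ is infinitesimally rigid.
\item (Izmestiev--Schlenker) For any triangulation $\T$ of a convex polytope without new vertices, the matrix $M_\T=(\p\theta_e/\p|e'|)$, indexed by the interior edges, is positive definite.
\end{itemize}

\begin{lemma}\label{lem:gauss}
Let $(b_p)$ be a centered Gaussian vector and let $v_p\in\R^3$. Assume that
\[
D_{pq}=(p-q)\cdot(v_p-v_q)-\E(b_p-b_q)^2
\]
vanishes on the edges of $\PP$, and put $\F(h)=\sum_eD_e\area e^*(h)/|e|$, the sum being over diagonals. Then $\E\F(b)\ge0$. If $\F\equiv0$, then $D\equiv0$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Fix a regular $\T$. Let $\dot\theta_e[\sigma]$ be the derivative of $\theta_e$ when the squared edge lengths vary at rates $\sigma_{pq}$. Suppose $h$ induces $\T$. The upper hull of the points $(p,\sqrt t\,h_p)\in\R^4$ is a copy of $\T$ with squared lengths $|p-q|^2+t(h_p-h_q)^2$. Transversally to $e$ it is a convex cone in $\R^3$. So $2\pi-\theta_e$ is the spherical area of its normal cone, which is the cone over $\sqrt t\,e^*(h)\times\{1\}$. Differentiating at $t=0$ gives
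\[
A^\T_e(h)=-\dot\theta_e[(h_p-h_q)^2].
\]
Both sides are quadratic forms, so this holds for all $h$.

Moving the vertices within $\R^3$ keeps $\theta_e=2\pi$. Hence $\dot\theta_e[(p-q)\cdot(v_p-v_q)]=0$, and $\E A_e^\T(b)=\dot\theta_e[D]$. Let $\F_\T$ be the quadratic form agreeing with $\F$ on the heights that induce $\T$. Since $D$ vanishes on boundary edges,
\begin{equation}\label{eq:regge}
\E\F_\T(b)=\frac12\sum_{e,e'}(M_\T)_{ee'}\frac{D_e}{|e|}\frac{D_{e'}}{|e'|}\ge0 .
\end{equation}
If $\F\equiv0$, it follows that $D$ vanishes on the edges of every regular triangulation. Every diagonal is such an edge, as one sees by raising its two endpoints. So $D\equiv0$.

\emph{Step 2.} Suppose that no four vertices are coplanar and that $b$ has a nondegenerate covariance $\Gamma$. Then $e^*(h)$ is cut out of its plane by pairwise nonparallel lines whose positions depend linearly on $h$. Its side lengths are continuous in $h$, so its area is $C^1$. Thus $\F$ is $C^1$ and piecewise quadratic. Homogeneity and Gaussian integration by parts give
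\[
2\E\F(b)=\E[b\cdot\nabla\F(b)]=\E\tr\bigl(\Gamma\nabla^2\F(b)\bigr).
\]
On the heights inducing $\T$, the last integrand equals the constant $2\E\F_\T(b)$. It is nonnegative by \eqref{eq:regge}.

In general, perturb the vertices and add a small independent Gaussian to $b$. A polytope with triangular faces and $m$ vertices has $3m-6$ edges. So by Dehn's theorem the map $v\mapsto((p-q)\cdot(v_p-v_q))$, restricted to edges, is onto. We can therefore adjust $v$ slightly to keep $D=0$ on the edges. The areas are bounded by $C|h|^2$, and depend continuously on the vertices since no three vertices are collinear. The inequality passes to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:planar}}
\emph{Step 1. The polytope.} Let $U$ be a minimizing cone and $x_0\ne0$. Blowups of the contact blocks at $x_0$ are invariant in the direction $x_0$, so they are standard of order at most one by (P4). Apply Theorem~\ref{thm:eps}, and recall that harmonic functions of degree one on a planar sector are linear. We find that near $x_0$ each block is a linear function plus a standard cone of order at most one. So away from the origin, the union of the graphs is locally a plane or three half-planes.

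Consider the piecewise linear function
\[
\Theta(x,t)=\sum_j(u_j(x)+t)_+=\max_{0\le k\le N}\bigl(u_1(x)+\dots+u_k(x)+kt\bigr).
\]
By the local description it is locally convex for $x\ne0$, hence convex. So it is the support function of a polytope $\PP\subset\R^3$. The vertices $p=(y_p,k_p)$ of $\PP$ correspond to the regions between the graphs $\{t=-u_j\}$. Here $k_p$ is the number of $j$ with $u_j+t>0$. Only $(0,0)$ has $k_p=0$, and only $(0,N)$ has $k_p=N$. An edge $pq$ corresponds to a flat sheet carrying $m=k_q-k_p\ge1$ membranes with gradient $(y_q-y_p)/m$. The two-dimensional faces correspond to the triple rays, so they are triangles.

Assign to each edge the number $1-|y_q-y_p|^2/m$. Across a triple ray, $|\nabla U|^2$ and the number of sheets both jump by $1$, since this holds for a standard cone of order one. So these numbers sum to zero around each triangle, with the natural signs. They are therefore the increments $z_q-z_p$ of a function on the vertices. Equivalently,
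\[
D_{pq}:=|y_p-y_q|^2+(k_p-k_q)(z_p-z_q)-|k_p-k_q|
\]
vanishes on all edges. This has the form required in Lemma~\ref{lem:gauss}, with $v_p=(y_p,z_p)$ and $b_p=\mathcal B(k_p)$ for a Brownian motion $\mathcal B$. Note that $D_{pq}=|p-q|^2>0$ if $p\ne q$ and $k_p=k_q$.

\emph{Step 2. Competitors.} Suppose $\PP$ is not a simplex; then it is three-dimensional. Fix heights $h$ and a cutoff $0\le\zeta(x)\le1$ equal to $1$ on $B_{C|h|}$. The function
\[
\max_p\bigl(y_p\cdot x+k_pt+\zeta(x)h_p\bigr)
\]
is convex in $t$, with integer slopes running from $0$ to $N$. Up to a function of $x$, it equals $\sum_j(\tilde u_j+t)_+$ for an ordered Lipschitz map $\tilde U$, which agrees with $U$ where $\zeta=0$.

Place the constant vector field $(2y_p,z_p)$ in the region where $p$ attains the maximum. By the divergence theorem, the total flux of the jumps of this field across the interfaces, inside a large cylinder, does not depend on $h$. Consider an interface between $p$ and $q$ with $m=k_q-k_p>0$, and put $y=y_q-y_p$ and $\eta=(h_q-h_p)\nabla\zeta$. Per unit area in $x$, it contributes $|y+\eta|^2/m+1$ to the energy density $|\nabla\tilde U|^2+W^0(\tilde U)+1$. Its flux is $2y\cdot(y+\eta)/m+z_q-z_p$. Hence
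\[
\text{energy}-\text{flux}=\frac{|\eta|^2-D_{pq}}m .
\]
An interface with $k_p=k_q$ is vertical. It carries no energy, and has flux $2D_{pq}/|p-q|$ per unit area.

Diagonals produce interfaces only where $\zeta=1$, and these are the sets $e^*(h)$. For $U$ itself, energy and flux agree. In the plane we can make $\int|\nabla\zeta|^2$ arbitrarily small. So minimality of $U$ gives, for every $h$,
\begin{equation}\label{eq:minF}
\F(h)+\sum_{e=pq:\ k_p=k_q}|e|\area e^*(h)\le0 .
\end{equation}

\emph{Step 3. The polytope is a simplex.} Lemma~\ref{lem:gauss} gives $\E\F(b)\ge0$. So both terms in \eqref{eq:minF} vanish for almost every $b$. By continuity they vanish whenever $h_p$ is a function of $k_p$.

If two vertices had the same value $k_p=k$, take $h=\mathbf 1_{\{k_p=k\}}$. An edge $e$ of the top face of the lifted polytope would then have $\area e^*(h)>0$, which is impossible. So the $k_p$ are distinct. Therefore $\F\equiv0$, and $D\equiv0$ by Lemma~\ref{lem:gauss}.

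As $\PP$ is not a simplex, there are numbers $c_p$, not all zero, with $\sum c_p=0$ and $\sum c_pp=0$. Then
\[
0=\sum_{p,q}c_pc_qD_{pq}=2\E\Bigl(\sum_pc_p\mathcal B(k_p)\Bigr)^2>0 .
\]
This contradiction shows that $\PP$ is a simplex.

\emph{Step 4.} All pairs of vertices are now edges, so $D\equiv0$. Normalize $z=0$ at the vertex $(0,0)$. Polarization gives
\[
y_p\cdot y_q+\tfrac12(k_pz_q+k_qz_p)=\min\{k_p,k_q\}.
\]
Taking $q=(0,N)$ yields $z_p=k_p/N$, and then $y_p\cdot y_q=\e_{k_p}\cdot\e_{k_q}$ by \eqref{eq:gram}. Let $F=\{k_p\}\setminus\{0,N\}$. There is $\iota$ with $\iota\iota^T=P_F$ and $\iota^T\e_{k_p}=y_p$. Only the gaps in $F$ are nontrivial, and
\[
\ell_{k_p}(U(x))=\min_t\bigl(\Theta(x,t)-k_pt\bigr)\ge y_p\cdot x,
\]
with equality where the gap $k_p$ is open. By \eqref{eq:proj}, $U=\Pi_F\circ\iota$. \qed

\section{Planar cones for small exponents}

In this section, $\mathcal M(\omega)$ denotes the class of zero-mean minimizers in $B_1$, with at most $N$ membranes, for which $0<\gamma\le\omega$, $|w_i-1|\le\omega$ and $K\le\omega$.

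\begin{theorem}\label{thm:small}
There is $\gamma_0(N,d)>0$ such that the following holds for $0<\gamma\le\gamma_0$ and $|w_i-1|\le\gamma_0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Every nonzero planar minimizing cone $V$ is either flat, $V=a(x\cdot\nu)_+^\beta\e_k$, or a triple junction cone. As $\gamma_0\to0$, these cones and their rays approach those of standard cones.
\item Let $F$ be the set of nontrivial gaps of $V$. Every zero-mean minimizer in $B_2\subset\R^d$ that is close enough to the trivial extension of $V$, with $K$ small enough, takes values in $\C_F$ in a fixed smaller ball.
\item For every $F$ with $1\le|F|\le d$, there is a $\C_F$-valued minimizer in a ball of $\R^{|F|}$ that vanishes at a point of $\bigcap_{i\in F}\Gamma_i$.
\end{enumerate}
\end{theorem}

\subsection{Compactness and gluing}

\begin{lemma}\label{lem:compact}
Let $U_j\in\mathcal M(\omega_j)$ be bounded in $H^1(B_1)$, with $\omega_j\to0$. A subsequence converges locally uniformly and in $H^1_{\rm loc}$ to a minimizer $U$ of $\J^0$. Moreover $g_i(U_j)^{\gamma_j}\to\mathbf 1_{\{g_i(U)>0\}}$ in $L^1_{\rm loc}$.
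\end{lemma}
\begin{proof}
Since $t^\gamma\le1+t$, the H\"older estimate of \cite[Proposition 2.3, Corollary 2.4]{Ma26} is uniform in $j$. So a subsequence converges locally uniformly. The Dirichlet energy and each term of the potential are lower semicontinuous along it.

Let $U'$ agree with $U$ outside $B_r$, and let $\zeta$ be a cutoff between $B_r$ and $B_{r+\sigma}$. Compare $U_j$ with $\zeta U'+(1-\zeta)U_j$. In the annulus, the energy of this competitor exceeds that of $U_j$ by at most $\int_{B_{r+\sigma}\setminus B_r}(C+|\nabla U|^2)+o(1)$. Letting $\sigma\to0$ gives $\limsup\J^{\gamma_j,G_j}(U_j,B_r)\le\J^0(U',B_r)$. So $U$ minimizes, and taking $U'=U$ shows that each term of the energy converges.
\end{proof}

The next lemma shows that extra gaps stay closed. It needs no concavity of the weights.

\begin{lemma}\label{lem:glue}
There are $\ep_1,\omega>0$, depending on $N$ and $d$, with the following property. Let $U\in\mathcal M(\omega)$ and $\iota\iota^T=P_F$, and assume
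\begin{equation}\label{eq:H}
\fint_{B_1}|U|^2<2,\qquad \int_{B_1}\bigl(|\nabla U|^2+W^\gamma(U)-2\nabla U:\iota\bigr)<\ep_1^2 .
\end{equation}
Then $g_i(U(0))=0$ for every $i\notin F$.
\end{lemma}
\begin{proof}
Fix $i\notin F$. We claim that there are $\theta\le\frac12$ and a group $I$ of membranes containing $i$ and $i+1$ such that $\theta^{-\beta}U^I(\theta x)$ belongs to $\mathcal M(\omega)$ and satisfies \eqref{eq:H} for some $F'\not\ni i$. Iterating the claim gives $\fint_{B_r}g_i(U)^2\le Cr^{2\beta}$ along a sequence $r\to0$, which proves the lemma.

Suppose the claim fails for $U_j\in\mathcal M(\omega_j)$, with $\omega_j\to0$. By \eqref{eq:H} the $U_j$ are bounded in $H^1$. The limit $U$ from Lemma~\ref{lem:compact} has $\int_{B_1}e_\iota(U)\le\ep_1^2$, and a Lipschitz constant on $B_{1/2}$ depending only on $N,d$. Choose $\ep_1$ so that Theorem~\ref{thm:eps} applies. Then $g_i(U)\equiv0$ near $0$. The contact block $I$ at $0$ containing $i,i+1$ has a standard blowup, with $F'\not\ni i$. So for a small fixed $\theta$, $\theta^{-1}U^I(\theta x)$ satisfies \eqref{eq:H} with $\gamma=0$. By Lemma~\ref{lem:compact}, $\theta^{-\beta_j}U_j^I(\theta x)$ satisfies \eqref{eq:H} for large $j$.

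By (P2) and the uniform H\"older bound, these maps are minimizers with perturbation constant at most $C_U\theta^{1/2}\omega_j$. This is at most $\omega_j$ if $\theta$ was chosen small, a contradiction.
\end{proof}

The inequalities \eqref{eq:H} are strict, so they persist for nearby centers. This gives the following form of the lemma.
\begin{itemize}[leftmargin=*]
\item[$(*)$] Let $U_j\to U$ as in Lemma~\ref{lem:compact}, where $U$ is a standard cone. If $g_i(U)\equiv0$ near $x_0$, then $g_i(U_j)\equiv0$ in a fixed neighborhood of $x_0$, for large $j$.
\end{itemize}
Indeed, one applies Lemma~\ref{lem:glue} to a fixed small rescaling of the contact block at $x_0$ that contains $i,i+1$.

\subsection{Proof of Theorem~\ref{thm:small}}
We argue along sequences with $\gamma_j\to0$ and weights tending to $1$.

\emph{Step 1. Limits of cones.} Let $V_j$ be nonzero planar minimizing cones, and put $M_j=\|\nabla V_j\|_{L^2(B_1)}$. The harmonic replacement $h_j$ satisfies $\int_{B_1}|\nabla(V_j-h_j)|^2\le\int_{B_1}W^{\gamma_j}(h_j)\le C(1+M_j)$. If $M_j\to\infty$, then a subsequence of $V_j/M_j$ converges to a nonzero harmonic map of degree one with values in $\C$. Such a map is linear, and $\C$ contains no line, so this is impossible. By Lemma~\ref{lem:compact} and Theorem~\ref{thm:planar}, a subsequence converges to a standard cone $\Pi_F\circ\iota$ with $|F|\le2$.

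By $(*)$, the gaps outside $F$ vanish identically for $V_j$. In particular $F\ne\emptyset$. Away from small arcs around the rays of the limit, the same gaps are open for $V_j$ and for the limit. On such an arc only one gap $l$ changes status, again by $(*)$.

\emph{Step 2. The rays.} Let $q$ be the component of $V_j$ in the unit direction along which the gap $l$ opens, that is, orthogonally to any gap already open. It is a positive multiple of $g_l(V_j)$. Where $q>0$ on the arc,
\[
q''+\beta^2q=\tfrac\gamma2\lambda q^{\gamma-1}+O(\gamma),\qquad \lambda=\lambda_j\to1 .
\]
The error comes from the open gap, and is absent if there is none. At an endpoint of an interval of positivity we have $q=q'=0$, and $q''>0$ nearby. Multiplying by $q'$, we find, as long as $q$ is monotone,
\begin{equation}\label{eq:ode}
(q')^2=\lambda q^\gamma-\beta^2q^2+O(\gamma q).
\end{equation}
The right side is at least $q^\gamma/4$ while $q\le\frac14$, and we may assume $q\le\frac14$ on the arc. So $q$ remains strictly monotone from any such endpoint until it leaves the arc. Since $q$ vanishes at one end of the arc and is positive at the other, there is exactly one such endpoint.

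When no other gap is open, \eqref{eq:ode} holds without error, and gives the flat profile $a(x\cdot\nu)_+^\beta$. This proves (a). By Lemma~\ref{lem:compact}, the trivial extension of $V_j$ satisfies \eqref{eq:H}. For fixed $j$, so does every minimizer close enough to it, at all nearby centers, by (P1). Hence (b) follows from Lemma~\ref{lem:glue}.

\emph{Step 3. Existence.} Identify $\R^{|F|}$ with the span of $\C_F$, and let $U_j$ minimize in $B_1$, with $G=0$ and boundary values $\Pi_F$. A limit $U$ has $\J^0(U)\le\J^0(\Pi_F)$, so its excess \eqref{eq:cal} vanishes. For $i\in F$, move from any point to $\p B_1$ in the direction $\e_i$, as in Lemma~\ref{lem:onesided}. This gives $\phi_i\ge0$, with equality on $\Omega_i$. So $U=\Pi_F$, and by $(*)$ the $U_j$ take values in $\C_F$ in $\overline B_{1/2}$.

Near each point of $\p B_{1/2}$, either $\Pi_F\ne0$, or some gap in $F$ vanishes identically for both $\Pi_F$ and $U_j$, by $(*)$. So for large $j$ and all small $t>0$, the linear homotopy between these maps on $\p B_{1/2}$ avoids the point $t\sum_{i\in F}\e_i$. The map $\Pi_F$ has degree one at this point, so $U_j$ attains it. Letting $t\to0$ gives the point required in (c). \qed

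\section{Regularity of Alt--Phillips junctions}\label{sec:junction}

In this section, $\gamma$ and the weights are as in Theorem~\ref{thm:small}, with $\gamma_0$ decreased if necessary. We fix a triple junction cone $V$, with gaps $F=\{k,l\}$, and extend it trivially to $\R^d$.

\begin{theorem}\label{thm:junction}
Let $U$ be a zero-mean minimizer in $B_2$. If $K$ and $\|U-V\|_{L^\infty(B_2)}$ are small enough, depending on $V$, then in a fixed smaller ball $U=V\circ X$ with $X$ bi-Lipschitz. In this ball, conclusion \textup{(c)} of Theorem~\ref{thm:main} holds along $\Gamma_k\cap\Gamma_l$, with blowups that are rotations of $V$. At all other points, the nonzero blowups of contact blocks are flat.
\end{theorem}

\subsection{The calibration}

\begin{proposition}\label{prop:model}
The cone $V$ defines a model in the sense of Section~\ref{sec:models}. Moreover, if $U$ is a $\C_F$-valued minimizer, then $\wh U$ is locally Lipschitz, with a bound depending only on $V$, $K$ and $\sup|U|$.
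\end{proposition}
\begin{proof}
\emph{Step 1. Geometry.} Let $\K$ be the closed sector where both gaps are open. Its generators $f_k,f_l$ lie on the inner rays, and $V(f_i)$ is a multiple of $\e_i$. On the circle, $|V'|^2+\beta^2|V|^2-W^\gamma(V)$ is constant on each of the four arcs, by the equation. It is continuous, and it vanishes where $V=0$. Hence
\begin{equation}\label{eq:equi}
|\nabla V|^2=W^\gamma(V).
\end{equation}

Near the ray $f_k$, write $V=(p,q)$ in orthonormal coordinates, with $p$ along $\e_k$. Let $t$ be the angular distance from the ray, inside $\K$. By \eqref{eq:ode}, $q\simeq t^\beta$ and $|q'|\simeq t^{\beta-1}$. Also $p\simeq1$ and $|p'|+|p''|\le C$. These bounds are uniform in $\gamma$. The same holds at the other inner ray. Away from both, $V$ is $C^1$-close to a linear isometry. Since $\det\nabla V=\beta(pq'-qp')$, we obtain on the arc of $\K$
\begin{equation}\label{eq:det}
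|\det\nabla V|\ge c\,t^{s/2},\qquad |\nabla V|\le C,
\end{equation}
uniformly in $\gamma$, where $t$ is now the distance to the nearer inner ray. So the polar angle of $V$ is strictly monotone, and $V:\K\to\C_F$ is a homeomorphism. By \eqref{eq:ode}, $(q^{1/\beta})'$ has a nonzero limit at the ray. It follows that
\begin{equation}\label{eq:coords}
\wh U=\mathcal G\bigl(g_k(U)^{1/\beta},g_l(U)^{1/\beta}\bigr),
\end{equation}
where $\mathcal G$ is one-homogeneous and $C^1$ on the closed quadrant minus the origin. The $\beta$th root of a nonnegative $C^{1,\beta-1}$ function is locally Lipschitz, so $\wh U$ is too.

On the sector where only the gap $i$ is open, $V$ is a multiple of $\ell_i(x)^\beta\e_i$ for a linear function $\ell_i$. Scale these functions so that $\ell_k(f_l)=\ell_l(f_k)$. The matrix $(\ell_i(f_j))$ can be taken close to the Gram matrix of an acute sector, so it defines an inner product with $\ell_i=\langle f_i,\cdot\rangle$. For the associated projection we have $V=V\circ\Pi$, and the $O_i$ are convex.

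Define the continuous function $A$ by $A(V(z))=\nabla V(z)$ for $z\in\K$. This identity then holds for all $z$, because on the other sectors $\nabla V$ is a function of $V$. By \eqref{eq:equi}, $|A|^2=W^\gamma$. Near the ray $f_k$, the gradient $\nabla p$ is a nonzero multiple of $\ell_k$ up to an error $O(t)$. The gradient $\nabla q$ has size $t^{s/2}$ and is asymptotically normal to the ray. So $|\nabla V\xi|^2\simeq\ell_k(\xi)^2+t^s|\xi|^2$ there, and (M2) follows.

\emph{Step 2. Condition (M1).} Put $M=\nabla V^T\nabla V$ on $\R^2$. Stationarity under domain variations \cite[Lemma 2.8]{Ma26} and \eqref{eq:equi} give $\Div(M-(\tr M)\Id)=0$. In the plane, this says that the rows of $M$ are curl free. Since $M$ is symmetric, $M=\nabla^2\varphi$ for some $\varphi\in C^2$. Define $\Psi$ on $\C_F$ by
\[
\Psi(V(z))=\nabla\varphi(z),\qquad z\in\K .
\]
In the interior, $\nabla\Psi\,\nabla V=\nabla V^T\nabla V$, so $\nabla\Psi=A^T$. Since $A$ is continuous, $\Psi\in C^1(\C_F)$. This proves (M1).

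\emph{Step 3. Condition (M3).} We claim that for every $\tau$ there is $\tau'>0$ with the following property. If $U$ is a $\C_F$-valued minimizer, $\wh U$ is $L$-Lipschitz and $\rho=\max\{r,|\wh U(x)|\}$, then
\begin{equation}\label{eq:bad}
K\rho^{2-\beta}\le\tau'\ \text{ and }\int_{B_{R\rho}(x)}e(U)\le\tau'\rho^{d+s}\quad\Longrightarrow\quad\fint_{B_r(x)}T(\wh U)\le\tau .
\end{equation}
Granting this, each point $x\in B_1\setminus E$ is the center of a ball $B_{R\rho}(x)$ on which $|\wh U|\le C\rho$ and $\int e(U)>\tau'\rho^{d+s}$. Vitali's lemma then gives (M3).

Suppose \eqref{eq:bad} fails for $U_j,r_j$ as $\tau'\to0$. Normalize $x=0$ and $\rho=1$. By (M2), Lemma~\ref{lem:onesided} and (P1), a subsequence converges to $V(\cdot+\cc)$ in $C^1_{\rm loc}(B_2)$. Let $x_0\in B_2$ be such that $x_0+\cc$ does not lie over the closure of an outer ray. We show that $T(\wh U_j)\le\tau/2$ near $x_0$ for large $j$.

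If $x_0+\cc$ lies over an open sector, the gaps that are closed for the limit are closed near $x_0$ for $U_j$. This follows from (P3), applied to their contact block. Then $C^1$ convergence and \eqref{eq:coords} give the bound. Suppose instead that $x_0+\cc$ lies over the inner ray $f_k$. By (P2), a multiple of $g_l(U_j)$ solves the scalar problem with a uniformly Lipschitz perturbation. At a small fixed scale around $x_0$ it is close to the flat profile. By (P5), $\nabla g_l(U_j)^{1/\beta}$ is as close as we wish to the corresponding gradient for $V$, wherever $g_l(U_j)>0$ near $x_0$. Also $\nabla g_k(U_j)^{1/\beta}$ converges uniformly. Again \eqref{eq:coords} gives the bound.

If $r_j$ stays away from $0$, then the averages of $T(\wh U_j)$ over $B_{r_j}$ are eventually below $\tau$, since $T$ is bounded and the excluded points form a null set. If $r_j\to0$, then $|\wh U_j(0)|=1$, and we take $x_0=0$. Either way we reach a contradiction.

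\emph{Step 4. Condition (M4).} There is nothing to prove in the interior of $\{V=0\}$. Over an outer ray, $\Q$ is a multiple of $\int_{\{\ell_i>0\}}\ell_i^s|\nabla\ell_i(\chi)|^2$. Its one-dimensional minimizers are constant. So by Lemma~\ref{lem:sep}, the only minimizers of degree in $(0,1]$ are tangential linear functions, and these are infinitesimal rotations.

At the vertex, Lemma~\ref{lem:sep} reduces us to the eigenvalues $\lambda_m=\kappa_m(\kappa_m+s)$ of
\[
\int_{\mathbb S^1}|\nabla V\chi'|^2\Big/\int_{\mathbb S^1}|\nabla V\chi|^2 .
\]
Constants give $\lambda_1=\lambda_2=0$. The rotation $\chi=x^\perp$ solves $\Div(M\nabla\chi)=0$, since $M$ is a Hessian. It gives the eigenvalue $1+s$. So it suffices to show $\lambda_4>1+s$.

If this fails along $\gamma_j\to0$, take four orthonormal eigenfunctions with eigenvalues at most $1+s_j$. By \eqref{eq:det}, $\int t^{s_j}|\chi'|^2\le C$ on the arc of $\K$. The same bound holds for $\ell_i(\chi)$ on the arc where only the gap $i$ is open, with $t$ the distance to the outer ray. Since $s_j\to0$, the functions $\ell_i(\chi)$ are uniformly H\"older on the arcs of $O_i$. They are bounded by the normalization, so a subsequence converges uniformly. The matrices $\nabla V_j$ are bounded, and converge to those of a standard cone locally uniformly off the rays. The limits therefore span a four-dimensional space on which the quotient for $\gamma=0$ is at most $1$. But by Steps 2 and 4 of Lemma~\ref{lem:linear}, for $\gamma=0$ the only eigenvalues in $[0,1]$ are $0,0,1$. This contradiction proves (M4).
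\end{proof}

\subsection{Proof of Theorem~\ref{thm:junction}}
By Theorem~\ref{thm:small}(b), $U$ takes values in $\C_F$ near $0$. There $\wh U$ is Lipschitz with a fixed constant, and the excess is as small as we wish, by (P1). Apply Proposition~\ref{prop:decay} at every point $x$ near $0$. It shows that $\rho^{-d-s}\int_{B_\rho(x)}e(U)\le C\ep^2$ for all $\rho\ge|\wh U(x)|$ up to a fixed radius. By \eqref{eq:bad}, after a fixed dilation all points of $B_1$ are good. So Lemma~\ref{lem:approx} gives
\[
U=V\circ X\quad\text{in }B_1,\qquad |\nabla X-\Id|\le C\delta .
\]
Hence $Y=\Gamma_k\cap\Gamma_l$ is a Lipschitz graph over $\{0\}\times\R^{d-2}$. The free boundaries consist of four Lipschitz sheets with boundary $Y$.

Let $z\in Y$. Since $U(z)=0$, Proposition~\ref{prop:decay} gives a co-isometry $\iota_z$ with
\[
r^{-d-s}\int_{B_r(z)}e_{\iota_z}(U)\le Cr^{2\alpha}\qquad\text{for all small }r .
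\]
On a fixed fraction of $B_r(z)$, both singular values of $A(U)$ are at least $cr^{s/2}$. So $|\iota_z-\iota_{z'}|\le C|z-z'|^\alpha$.

Rescale $B_r(z)$ to unit size, and rotate so that $\iota_z$ becomes the coordinate projection. The rescaled map is $U^\chi$, for a $C\delta$-Lipschitz $\chi$ with $\chi(0)=0$. By \eqref{eq:change}, $\Q(\chi,B_1)\le Cr^{2\alpha}$. The Poincar\'e inequality and the Lipschitz bound give
\[
|\ell_i(\chi)|\le Cr^{\alpha'}\quad\text{on }\overline{O_i}\cap B_1,\qquad i=k,l,
\]
for some $\alpha'>0$. It follows that the blowup at $z$ is $V\circ\iota_z$. Moreover, in $B_r(z)$, the set $Y$ lies within $Cr^{1+\alpha'}$ of $z+\ker\iota_z$. Each sheet lies within the same distance of the corresponding hyperplane of $V\circ\iota_z$. The first fact shows that $Y$ is $C^{1,\alpha'}$.

Now take a point of a sheet at distance $r$ from $Y$, and let $z\in Y$ be a nearest point. Around this point, on a scale comparable to $r$, the relevant contact block has one nontrivial gap and is close to the flat profile. So (P2) and (P5) show that its blowups are flat, and that the sheet is a graph with a scale invariant $C^{1,\alpha}$ bound. Interpolating with the distance bound, its normal differs from that of the corresponding hyperplane of $V\circ\iota_z$ by at most $Cr^{\alpha''}$.

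To compare the normals at two points $x,x'$ of the sheet, with $x$ at distance $r$ from $Y$, use the scale invariant bound if $|x-x'|\le r^2$. Otherwise use the last estimate and the H\"older continuity of $\iota_z$. In both cases the normals differ by at most a power of $|x-x'|$. So each sheet is $C^{1,\alpha}$ up to $Y$, for a smaller $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Call $x_0$ \emph{regular} if every contact block at $x_0$ has a blowup that is the trivial extension of a planar cone. Let $\Sigma$ be the set of the remaining points.

At a regular point, each such blowup is zero, flat or a triple junction cone, by Theorems~\ref{thm:planar} and~\ref{thm:small}. For $\gamma=0$, Theorem~\ref{thm:eps} gives type (a), (b) or (c). For $\gamma>0$, these three types follow respectively from (P3), from Theorem~\ref{thm:small}(b) with (P5), and from Theorem~\ref{thm:junction}.

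Each of these results applies to all minimizers near the given cone, and shows that all nearby points are regular. Hence $\Sigma$ is closed. Also, if $U_j\to U$ with $K_j\to0$, then limits of singular points of $U_j$ are singular for $U$. Near any point, $\Sigma$ is the union of the singular sets of the contact blocks at that point. Finally, a cone invariant in $d-2$ directions has no singular points. These are the hypotheses of Federer's dimension reduction, applied at each step to one contact block; see \cite[Chapter 10]{Vel23}. It gives the stated bounds on $\Sigma$.

For $\gamma=0$, standard cones of order two realize type (c), and those of order three have a singular set of dimension $d-3$. For $\gamma>0$, use the minimizers of Theorem~\ref{thm:small}(c) with $|F|=2$ and $|F|=3$, extended trivially to $\R^d$. In the first case the point found there is regular with two nontrivial gaps in its block, so it has type (c). In the second case its block has three nontrivial gaps, so it is singular. \qed

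\end{document}
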